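\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\kb}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{empt}[theorem]{\!\!}

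\title{Determinants, Picard varieties, \\ and the zeta functions of derived equivalent threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Honigs's theorem that the derived category of a smooth projective threefold over a finite field determines its zeta function. The main step is the derived invariance of the Albanese variety up to isogeny. We prove this in every dimension and over every field by a formula: an isogeny of Picard varieties is given by the determinant of a Fourier--Mukai transform. The proof uses an observation of Abuaf, but needs neither groups of autoequivalences nor moduli spaces of complexes.
\end{abstract}

\maketitle

How much of the arithmetic of a smooth projective variety can be read from its bounded derived category of coherent sheaves? According to a conjecture of Orlov \cite{Omot}, the category should determine the rational motive, and therefore, over a finite field, the zeta function. Honigs confirmed the statement about zeta functions for surfaces and abelian varieties in \cite{H15}, and for threefolds in \cite{H18}.

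This note gives a simpler proof of the last result:

\begin{thmA}[Honigs]
If two smooth projective threefolds $X$ and $Y$ over a finite field $\F_q$ have equivalent derived categories, then $\zeta(X)=\zeta(Y)$.
\end{thmA}

An equivalence identifies the even cohomology of $X$ with that of $Y$, and likewise the odd cohomology. In dimension three, hard Lefschetz then reduces Theorem~A to a comparison of the groups $H^1$. The difficulty therefore lies in the next theorem. It is due to Popa and Schnell \cite{PS} over $\mathbb{C}$, and in general to Achter, Casalaina-Martin, Honigs and Vial \cite[Appendix~A]{H18}.

\begin{thmB}
Over any field $k$, the derived category of a smooth projective variety determines its Albanese variety up to $k$-isogeny.
\end{thmB}

The proof in \cite{PS,H18} starts from Rouquier's theorem \cite{R} that the algebraic group $\mathrm{Aut}^0\times\Pic^0$ is a derived invariant. It then separates the two factors, using the theorems of Chevalley and Nishi--Matsumura, Mukai's theory of semi-homogeneous bundles, and Poincar\'e reducibility. The crystalline treatment of Theorem~A by Antieau and Bragg \cite[\S5]{AB} also quotes Theorem~B.

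We use none of these results. Given an equivalence $\Phi\colon D^b(X)\to D^b(Y)$, choose an object $E$ supported on all of $X$ for which $L=\Phi(E)$ is a line bundle. We show that
\[
M\longmapsto \det\Phi(E\otimes M)\otimes L^{-1}
\]
is an isogeny between the Picard varieties. It is a morphism fixing the origin, hence a homomorphism. For $M$ near the origin, $\Phi(E\otimes M)$ is still a line bundle and so equals its determinant. If such an $M$ lies in the kernel, then $E\otimes M\cong E$, and this bounds the order of $M$.

The closest earlier argument is Abuaf's proof of Theorem~B over $\mathbb{C}$ \cite[Theorem~3.0.14]{Ab}, and Honigs suggested in \cite{H18} that his method might extend to algebraically closed fields of any characteristic. The choice of $E$ and the finiteness of its stabilizer (Lemma~\ref{stab} below) are his. To use them, he passes to Inaba's algebraic spaces of simple complexes \cite{I} and to the isomorphism between them induced by $\Phi$. He then needs a translate of one Picard variety to be an entire connected component of this space, so that the other Picard variety acts on it. The contribution of this note is to replace that part of the argument by the formula above. Since the determinant is defined for every $M$, no moduli space of complexes is needed, and we never need to know that $\Phi(E\otimes M)$ is a line bundle for \emph{all} $M$. It is enough to know this near the origin, where it is elementary local algebra. The formula is also independent of the characteristic and visibly commutes with the Galois group, as Theorem~A requires.

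Determinants of Fourier--Mukai transforms have been used before for other purposes, for example on abelian surfaces \cite{Y} and on K3 surfaces \cite{BY}. Abuaf has recently given a further proof that $h^{1,0}$ is a derived invariant \cite{Ab26}; it rests on the Hodge--Riemann relations and concerns complex varieties. Our deduction of Theorem~A in Section~\ref{sec.zeta} is that of Honigs, condensed into one identity. The new argument is in Appendix~\ref{app}, which does not depend on Section~\ref{sec.zeta}.

\section{Background}

Varieties over a field $k$ are integral, but need not be geometrically connected or have rational points. We fix separable and algebraic closures $k^s\subseteq\kb$ and a prime $\ell$ invertible in $k$, and write $H^i(X)$ for the $\Gal(k^s/k)$-module $H^i_{\text{\'et}}(X_{\kb},\Ql)$. Pullbacks, pushforwards and tensor products of complexes are derived. Throughout, $X$ and $Y$ are smooth projective varieties over $k$.

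\begin{definition}
A \textit{derived equivalence} is a $k$-linear exact equivalence $D^b(X)\to D^b(Y)$. The \textit{Fourier--Mukai transform} with \textit{kernel} $\E\in D^b(X\times Y)$ is the functor $\Phi_\E=p_{Y*}(p_X^*(-)\otimes\E)$.
\end{definition}

\begin{theorem}[Orlov {\cite[Theorem~3.2.1]{Ocoh}}]\label{orlov}
Every derived equivalence $\Phi\colon D^b(X)\to D^b(Y)$ is isomorphic to $\Phi_\E$ for a kernel $\E$, unique up to isomorphism.
\end{theorem}

If $\E'$ is the kernel of a quasi-inverse, uniqueness shows that the convolutions satisfy
\begin{equation}\label{inverse}
\E'\circ\E\cong\cO_{\Delta_X},\qquad \E\circ\E'\cong\cO_{\Delta_Y}.
\end{equation}
These relations survive any field extension $K/k$. Thus $\E$ defines an equivalence $D^b(X_K)\to D^b(Y_K)$, which we again call $\Phi$.

\begin{empt}
We recall the action of $\Phi$ on cohomology, with $d=\dim X=\dim Y$. Let $v(\E)=\ch(\E)\sqrt{\td(X\times Y)}$, a class in the rational Chow ring of $X\times Y$. By Grothendieck--Riemann--Roch, $v$ takes convolution of kernels to composition of correspondences, and takes $\cO_\Delta$ to the diagonal (see \cite{Omot}, or the computations in \cite[Lemma~5.32, Proposition~5.33]{Hu}). So $v(\E)$ and $v(\E')$ are inverse correspondences by \eqref{inverse}. The codimension $j$ part of $v(\E)$ is defined over $k$ and gives Galois-equivariant maps
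\[
H^a(X)(m)\longrightarrow H^{a+2(j-d)}(Y)(m+j-d).
\]
These preserve the integer $a-2m$, as do the maps given by $v(\E')$. We obtain isomorphisms of Galois modules
\begin{equation}\label{mukai}
\bigoplus_m H^{2m+e}(X)(m)\cong\bigoplus_m H^{2m+e}(Y)(m),\qquad e=0,1.
\end{equation}
\end{empt}

\section{Zeta Functions}\label{sec.zeta}

\begin{thmA}
If two smooth projective threefolds $X$ and $Y$ over a finite field $\F_q$ have equivalent derived categories, then $\zeta(X)=\zeta(Y)$.
\end{thmA}

\begin{proof}
Fix $n\geq1$ and put $Q=q^n$. We must show that $\#X(\F_Q)=\#Y(\F_Q)$. Let $t_i$ be the trace of the $n$-th power of geometric Frobenius on $H^i(X)$, and let $s_e$ be its trace on the left side of \eqref{mukai}. A Tate twist $(m)$ multiplies such a trace by $Q^{-m}$.

By the hard Lefschetz theorem \cite[Th\'eor\`eme~4.1.1]{D}, the powers of an ample class defined over $\F_q$ give isomorphisms $H^i(X)\cong H^{6-i}(X)(3-i)$ for $0\leq i\leq 3$. Hence $t_{6-i}=Q^{3-i}t_i$, and
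\[
s_0=2t_0+2Q^{-1}t_2,\qquad s_1=2t_1+Q^{-1}t_3 .
\]
The Grothendieck--Lefschetz formula $\#X(\F_Q)=\sum_i(-1)^it_i$ now reads
\begin{align*}
\#X(\F_Q)&=(1+Q^3)t_0-(1+Q^2)t_1+(1+Q)t_2-t_3\\
&=\tfrac12Q(Q+1)\,s_0-Q\,s_1+(Q-1)^2\bigl((Q+1)t_0-t_1\bigr).
\end{align*}
The same identity holds for $Y$. The numbers $s_0,s_1$ agree for $X$ and $Y$ by \eqref{mukai}, and the numbers $t_0,t_1$ agree by Corollary~\ref{low}.
\end{proof}

\appendix

\section{A determinant gives an isogeny of Picard varieties}\label{app}

Write $\PP(X)=(\Pic^0_{X/k})_{\mathrm{red}}$. This is an abelian variety over $k$, and the Albanese variety of $X$ is its dual \cite[\S\S2--3]{FGA}. Since the dual of an isogeny is an isogeny, Theorem~B follows from:

\begin{theorem}\label{isog}
Let $\Phi\colon D^b(X)\to D^b(Y)$ be a derived equivalence over a field $k$. There is an object $E\in D^b(X)$ such that $L=\Phi(E)$ is a line bundle and the rule
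\begin{equation}\label{formula}
f(M)=\det\Phi(E\otimes M)\otimes L^{-1},\qquad M\in\PP(X)(\kb),
\end{equation}
defines an isogeny $f\colon\PP(X)\to\PP(Y)$ over $k$.
\end{theorem}

Here and below, a complex is called a line bundle if it is isomorphic to a line bundle placed in degree zero. Base extensions of objects are left out of the notation.

\subsection{Preliminaries}

Every connected component of $X_{k^s}$ is smooth and so has a rational point. Consequently the points of $\PP(X)$ over a field $K\supseteq k^s$ are isomorphism classes of line bundles on $X_K$, and over $k^s$ there is a Poincar\'e bundle $\cP$ on $X\times\PP(X)$, whose fibre at a point $M$ is $M$ \cite[\S\S8.1--8.2]{BLR}. We need two basic facts about abelian varieties: a morphism between them that preserves the origin is a homomorphism, and the $r$-torsion is finite for every $r>0$ \cite[\S\S4, 6]{Mu}.

On a smooth projective scheme, any object $C$ of $D^b$ is represented by a bounded complex of vector bundles $C^\bullet$. The line bundle $\det C=\bigotimes_i(\det C^i)^{(-1)^i}$ depends only on the class of $C$ in $K_0$, and its formation commutes with pullback. For a line bundle $M$ we have $\det M=M$ and
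\begin{equation}\label{twist}
\det(C\otimes M)\cong\det C\otimes M^{\rk C}.
\end{equation}

The first lemma is well known.

\begin{lemma}\label{open}
Let $Z$ and $S$ be smooth projective schemes over a field, and let $\cC\in D^b(Z\times S)$. If the restriction of $\cC$ to the fibre over $s\in S$ is a line bundle, then so is $\cC|_{Z\times U}$ for some open neighbourhood $U$ of $s$.
\end{lemma}

\begin{proof}
Near a point $z$ of the fibre, represent $\cC$ by a bounded complex of free modules of finite rank. After cancelling the matrix entries that are units at $z$, we may assume that the differentials vanish at $z$. The term of degree $i$ then has rank $\dim H^i(\cC\otimes\kappa(z))$, which is $1$ for $i=0$ and $0$ otherwise. So $\cC$ is a line bundle on an open set containing the fibre. As $Z$ is proper, this set contains some $Z\times U$.
\end{proof}

The second lemma, with its proof, is adapted from \cite[proof of Theorem~3.0.14]{Ab}.

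\begin{lemma}[Abuaf]\label{stab}
Given a derived equivalence $\Phi\colon D^b(X)\to D^b(Y)$, there is an object $E\in D^b(X)$ such that $\Phi(E)$ is a line bundle and only finitely many $M\in\PP(X)(\kb)$ satisfy $E\otimes M\cong E$.
\end{lemma}

\begin{proof}
Recall that line bundles generate $D^b(Y)$ under shifts, cones and direct summands. Indeed, resolve an object $C$ by finite sums of line bundles and discard the terms of degree $\leq -N$, for $N$ large. This gives a triangle $B\to C\to\mathcal{K}[N]$, where $B$ is a bounded complex of such sums and $\mathcal{K}$ is a sheaf. Since $Y$ is smooth, $\Hom(C,\mathcal{K}[N])=0$ once $N$ exceeds a bound depending only on $C$ and $\dim Y$. Then $C$ is a summand of $B$.

The objects of $D^b(X)$ that vanish at the generic point are closed under the same three operations, and $\cO_X$ is not one of them. Hence there is a line bundle $L$ on $Y$ such that $E=\Phi^{-1}(L)$ has a cohomology sheaf $\cH$ of rank $r>0$. Its base extension has rank $r$ on every component of $X_{\kb}$. If $E\otimes M\cong E$, then $\cH\otimes M\cong\cH$, and \eqref{twist} applied to $\cH$ gives $M^r\cong\cO$. So $M$ lies in the finite group $\PP(X)(\kb)[r]$.
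\end{proof}

\subsection{Construction of the isogeny}

\begin{proof}[Proof of Theorem~\ref{isog}]
Take $E$ as in Lemma~\ref{stab}, put $L=\Phi(E)$ and $A=\PP(X)$, and let $\E$ be the kernel of $\Phi$. In the first two steps we work over $k^s$.

\smallskip
\noindent\emph{The rule \eqref{formula} is a homomorphism.}
Using the projections from $X\times Y\times A$, set
\[
\cC=p_{Y\times A\,*}\bigl(p_X^*E\otimes p_{X\times A}^*\cP\otimes p_{X\times Y}^*\E\bigr)\in D^b(Y\times A).
\]
The projection $p_{Y\times A}$ is flat and proper, so by base change the fibre of $\cC$ at a field-valued point $M$ of $A$ is $\Phi(E\otimes M)$. The line bundle $\det\cC\otimes p_Y^*L^{-1}$ on $Y\times A$ therefore defines a morphism $f\colon A\to\Pic_Y$ given on points by \eqref{formula}. We have $f(0)=0$, and $A$ is connected and reduced. Hence $f$ factors through $\PP(Y)$ and is a homomorphism of abelian varieties.

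\smallskip
\noindent\emph{Its kernel is finite.}
The fibre of $\cC$ at $0$ is the line bundle $L$. By Lemma~\ref{open}, there is an open neighbourhood $U$ of $0$ such that $\Phi(E\otimes M)$ is a line bundle for every $M\in U(\kb)$. If in addition $f(M)=0$, then
\[
\Phi(E\otimes M)\cong\det\Phi(E\otimes M)\cong L=\Phi(E),
\]
and so $E\otimes M\cong E$. By the choice of $E$ there are only finitely many such $M$. Thus $0$ is an isolated point of the algebraic group $\ker f$, which is therefore finite.

\smallskip
\noindent\emph{It is an isogeny over $k$.}
We have shown that $\dim\PP(X)\leq\dim\PP(Y)$. The same argument for $\Phi^{-1}$ gives the opposite inequality, so $f$ is an isogeny. Since $E$, $L$ and $\E$ are defined over $k$, formula \eqref{formula} gives $f(\sigma M)=\sigma f(M)$ for all $\sigma\in\Gal(k^s/k)$ and $M\in A(k^s)$. These points are dense in the smooth variety $A_{k^s}$. So $f$ equals each of its Galois conjugates, and descends to $k$.
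\end{proof}

\begin{example}
Let $Y$ be an abelian variety, $X$ its dual, and $\E$ the Poincar\'e bundle. Then $\PP(X)=Y$, and \eqref{formula} becomes $y\mapsto t_y^*L\otimes L^{-1}$, where $t_y$ is translation by $y$. For $L$ ample this is the usual polarization. For $L=\cO_Y$ the object $E$ is supported at a point and $f=0$, so the choice made in Lemma~\ref{stab} cannot be omitted.
\end{example}

\begin{cor}\label{low}
If $X$ and $Y$ are derived equivalent over a field $k$, then $H^i(X)\cong H^i(Y)$ as Galois modules for $i=0$ and $i=1$.
\end{cor}

\begin{proof}
The Kummer sequence identifies $H^1_{\text{\'et}}(X_{\kb},\mu_{\ell^m})$ with $\Pic(X_{\kb})[\ell^m]$. As the N\'eron--Severi group is finitely generated, $H^1(X)(1)$ is the rational Tate module $V_\ell\,\PP(X)$. The $k$-isogeny of Theorem~\ref{isog} induces a Galois-equivariant isomorphism $V_\ell\,\PP(X)\cong V_\ell\,\PP(Y)$, which settles $i=1$.

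The module $H^0(X)$ is the permutation representation on the $k$-embeddings into $\kb$ of the field $k_X=\Gamma(X,\cO_X)$, a finite extension of $k$. With $E$ and $L$ as above, scalar multiplication gives a homomorphism of $k$-algebras $k_X\to\End(E)\cong\End(L)=k_Y$. By symmetry there is also one from $k_Y$ to $k_X$. So the two fields are isomorphic over $k$, which settles $i=0$.
\end{proof}

\end{document}
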